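# Short proofs of the Bettin–David–Delaunay theorems on parity-biased families of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bettin, David and Delaunay classified the non-isotrivial potentially parity-biased families of elliptic curves with coefficients of degree at most 2, and computed their ranks. They also proved that every rational number in $[-1,1]$ is an average root number. We give short proofs of these results that use no computer algebra, no Nagao formula, and no root number tables at 2 and 3. We also correct some exceptional cases of the rank formulas.

## 1. Introduction

### Statements

A *family* is an elliptic curve over $\mathbb Q(t)$ of the form
$$y^2=g(x,t)=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\mathbb Q[t].$$
It is *isotrivial* if its $j$-invariant is constant. It is *potentially parity-biased* if it has no place of multiplicative reduction other than possibly $t=\infty$. Under Chowla's conjecture and the square-free sieve conjecture, only such families can have non-zero average root number [H].

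The twist $wy^2=g$ is identified with the family having coefficients $wa_2,w^2a_4,w^3a_6$. Two families are *equivalent* if they differ by an invertible substitution
$$(t,x,y)\mapsto(\alpha t+\beta,\ \lambda x+\mu t+\nu,\ \kappa y)$$
with rational coefficients.

**Theorem A (classification).** *Up to equivalence, the non-isotrivial potentially parity-biased families with all $\deg a_i\le2$ are exactly the following, where $s,w,m$ are non-zero integers and $v\in\mathbb Z$. For $\deg a_2\le1$:*
$$\begin{aligned}
\mathcal F_s&:\ y^2=x^3+3tx^2+3sx+st,\\
\mathcal G_w&:\ wy^2=x^3+3tx^2+3tx+t^2.
\end{aligned}$$
*For $\deg a_2=2$:*
$$\begin{aligned}
\mathcal H_w&:\ wy^2=x^3+(8t^2-7t+3)x^2-3(2t-1)x+t+1,\\
\mathcal I_w&:\ wy^2=x^3+t(t-7)x^2-6t(t-6)x+2t(5t-27),\\
\mathcal J_{m,w}&:\ wy^2=x^3+3t^2x^2-3mtx+m^2,\\
\mathcal L_{w,s,v}&:\ wy^2=x^3+3(t^2+v)x^2+3sx+s(t^2+v).
\end{aligned}$$

Write $[f]=1$ if the number or polynomial $f$ is a non-zero square over $\mathbb Q$, and $[f]=0$ otherwise. Put $\delta(s)=1$ if $s=-12k^4$ or $s=3k^4$ for some $k\in\mathbb Q^\times$, and $\delta(s)=0$ otherwise.

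**Theorem B (ranks).** *The ranks over $\mathbb Q(t)$ are as follows.*

| Family | Rank |
|---|---|
| $\mathcal F_s$ | $\delta(s)$ |
| $\mathcal G_w$ | $[w]+[-2w]$ |
| $\mathcal H_w$ | $[2w]$ |
| $\mathcal I_w$ | $[w]$ |
| $\mathcal J_{m,w}$ | $[w]$ if $m/2$ is not a cube; $[w]+[3w]+[-w]$ if it is |
| $\mathcal L_{w,s,v}$ | $\delta(sw^2)+N$ |

*Here $N$ is the number of Galois orbits of roots $\rho$ of $x^3+3vx^2+3sx+sv$ for which $w(3\rho^2+s)$ is a square in $\mathbb Q(\rho)$. The first five families have rank at most $1$. The last takes exactly the ranks $0,1,2,3$.*

Let $\varepsilon(t)$ be the root number of the fibre at $t$, with value $0$ at singular fibres. The *average root number* is $\lim_{X\to\infty}\frac1{2X}\sum_{|t|\le X}\varepsilon(t)$, where $t$ runs over the integers.

**Theorem C (averages).** *Every $r\in\mathbb Q\cap[-1,1]$ is the average root number of a non-isotrivial family with coefficients in $\mathbb Z[t]$, and also of an isotrivial one.*

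### Previous proofs and what is new

Theorems A and B together are Theorems 7 and 8 of [BDD], with the corrections described below. Theorem C is their Theorem 3. Numbering refers to the arXiv version. We do not treat the other results of that paper, such as the explicit root number formulas for its two example families.

**Classification.** The proof in [BDD] splits into factorisation patterns of the discriminant. It excludes some by subresultant computations and solves the others by computer-assisted elimination. Later work such as [CD] quotes the result, and we know of no other proof. We replace the case analysis by one inequality, proved with the Wronskian familiar from the Davenport and Mason–Stothers inequalities. The three exceptional families $\mathcal H,\mathcal I,\mathcal J$ then come from one question: when is a cubic $S$ divisible by the part of $S^2$ of degree at most 2?

**Ranks.** Both [BDD] and the general formula of Battistoni, Bettin and Delaunay [BBD] use Nagao's formula, proved for rational surfaces by Rosen and Silverman, and Chebotarev's theorem. Zingali Meira [Z] gives a geometric treatment through the conic bundle over the $x$-line, which was also studied in [KM]. He works on the Kodaira–Néron model, using the Shioda–Tate formula and a classification of singular fibres. We use the same conic bundle, but on the affine surface. There a single exact sequence of class groups gives the exact rank.

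**Averages.** The proof in [BDD] rests on a complete root number formula for the generalised Washington family, obtained by lengthy case analyses of the tables at 2 and 3. We keep their idea of twisting that family by a product of linear factors and using a prime $p\equiv-1$ modulo the denominator of $r$. We choose the parameters so that every fibre has good reduction at 2 and 3. The root number can then be computed directly in a few lines.

**Corrections.** The rank statements in [BDD] omit three cases:

- $s=3k^4$ for $\mathcal F$;
- $sw^2=3k^4$ for $\mathcal L$;
- $m=2k^3$ for $\mathcal J$.

For instance, $(4-3t,\,10-6t)$ lies on $\mathcal F_3$, and $(-1,\,t+1)$ lies on $\mathcal J_{2,3}$. Both points have infinite order, since a fibre of type II excludes torsion. These cases can also be extracted from the general formula of [BBD]. Our formula for $\mathcal L$ needs no separate adjustment when $v=0$ or $s=v^2$.

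## 2. Proof of Theorem A

Assume all $\deg a_i\le 2$. Completing the cube gives $y^2=x^3-3Px+2Q$, where
$$9P=a_2^2-3a_4,\qquad 54Q=2a_2^3-9a_2a_4+27a_6 .$$
Put $D=P^3-Q^2$, so that $j=1728P^3/D$. The discriminant of $g$ is $108D$. It has total degree 4 in the $a_i$, so
$$\deg D\le8 .$$
In particular the equation is minimal at every finite place. Hence the family is potentially parity-biased if and only if **every root of $D$ is a root of $P$**.

Twisting by $w$ replaces $(P,Q)$ by $(w^2P,w^3Q)$.

The pair $(P,Q)$ determines the family up to equivalence. Indeed, two families with the same pair differ by $x\mapsto x+r(t)$ with $\deg r\le2$. Let $r_2$ and $\alpha$ be the coefficients of $t^2$ in $r$ and $a_2$. The degree bounds on the new $a_4$ and $a_6$ give $r_2(3r_2+2\alpha)=r_2^2(r_2+\alpha)=0$, so $r_2=0$.

For the listed families with $w=1$, expansion gives the following.

| | $P$ | $Q$ |
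|---|---|---|
| $\mathcal F$ | $t^2-s$ | $tP$ |
| $\mathcal G$ | $t^2-t$ | $tP$ |
| $\mathcal L$ | $(t^2+v)^2-s$ | $(t^2+v)P$ |
| $\mathcal J$ | $t(t^3+m)$ | $(t^3+m)(t^3+m/2)$ |
| $\mathcal H$ | $\frac19t(8t-3)(8t^2-11t+8)$ | $\frac1{27}t^2(8t^2-11t+8)(64t^2-80t+45)$ |
| $\mathcal I$ | $\frac19t(t-4)(t^2-10t+27)$ | $\frac1{27}t(t-1)(t^2-10t+27)^2$ |

Now take any non-isotrivial potentially parity-biased family, and put $G=\gcd(P,Q)$.

**Lemma 1.** $\deg G\ge1+\deg Q-\deg P$ *and* $\deg G\ge1+2\deg P-\deg Q$.

*Proof.* Since $P^3/Q^2$ is non-constant, $W=3P'Q-2PQ'$ is non-zero. We have
$$QW=PD'-3P'D,\qquad P^2W=QD'-2Q'D. \tag{1}$$
At a root of $D$, let $p,q,n\ge1$ be the orders of vanishing of $P,Q,D$. The first identity gives
$$\operatorname{ord}W\ge n-1+p-q\ge n-q.$$
If $q>p$, the second gives
$$\operatorname{ord}W\ge n-1+q-2p\ge n-p.$$
So $\operatorname{ord}W\ge n-\min(p,q)$ in all cases. Thus $D\mid GW$, and $\deg G\ge\deg D-\deg W$. Comparing degrees in each identity of (1) gives the two bounds. ∎

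**Case 1: $\deg a_2\le1$.** Here $\deg P\le2$ and $\deg Q\le3$. Adding the two bounds gives $2\deg G\ge2+\deg P$, so $\deg G=\deg P=2$. The second bound then gives $\deg Q=3$.

Thus $Q/P$ is a linear polynomial, and we take it as the parameter $t$. Put $s=t^2-P$, so that $D=-sP^2$. A root of $s$ is a root of $D$, hence of $P$, hence of $t^2$. Therefore $s=ct^i$ with $c\ne0$ and $i\le2$.

- If $i=0$, the family is $\mathcal F_c$.
- If $i=1$, the substitution $t\mapsto ct$ gives $\mathcal G_c$.
- If $i=2$, then $j$ is constant, which is excluded.

If instead $\deg a_2=2$, then $\deg P=4$ and $\deg Q=6$, so $\deg G\ge3$ by Lemma 1. This leaves two cases.

**Case 2: $\deg G=4$.** Then $Q=uP$ with $u$ quadratic, and $D=-(u^2-P)P^2$. Since $\deg D\le8$, the polynomial $u^2-P$ is a non-zero constant. Translate $t$ so that $u=w(t^2+v)$, and write the constant as $sw^2$. The family is $\mathcal L_{w,s,v}$.

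**Case 3: $\deg G=3$.** Translate $t$ and rescale $G$ so that $P=tG$ and $Q=SG$. Here $S$ is a cubic with $S(0)\ne0$. We work up to twist. Twisting by $w$ multiplies $Q/P=S/t$ by $w$, so we may assume
$$S=1+bt+ct^2+dt^3,\qquad d\ne0 .$$
Replacing $t$ by $\lambda t$ and twisting by $\lambda$ changes $S(t)$ into $S(\lambda t)$. So we may also assume $b\in\{0,1\}$.

We have $D=-G^2\Phi$, where $\Phi=S^2-t^3G$. Since $\deg D\le8$, we have $\deg\Phi\le2$. Hence $\Phi$ is the truncation of $S^2$:
$$\Phi=1+2bt+(b^2+2c)t^2,\qquad S^2=\Phi+t^2P. \tag{2}$$
In particular, $S$ determines $P$ and $Q$.

Every root of $\Phi$ is a root of $D$, hence of $P$, hence of $S$ by (2). A double root of $\Phi$ would force $c=0$, $b=1$ and $\Phi=(1+t)^2$, whereas then $S(-1)=-d\neq0$. So $\Phi$ is square-free, and $\Phi\mid S$.

- If $\deg\Phi=0$, then $b=c=0$ and $S=1+dt^3$.
- If $\deg\Phi=1$, then $b=1$ and $c=-\frac12$. The condition $S(-\frac12)=0$ gives $S=1+t-\frac12t^2+3t^3$.
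- If $\deg\Phi=2$, the two lowest coefficients give $S=(1-bt)\Phi$, so $b=1$. The coefficient of $t^2$ gives $c=2c-1$. Thus $S=(1-t)(1+2t+3t^2)$.

By the table, these three values of $S/t$ are, up to constant factors, the values of $Q/P$ for the following families, respectively:

- $\mathcal J$ with $m=2/d$;
- $\mathcal H$ after $t\mapsto(3+6t)/8$;
- $\mathcal I$ after $t\mapsto4-3t$.

So our family is equivalent to a twist of one of them.

**Integrality.** The parameter $w$ matters only modulo squares. Rescaling $t,x,y$ replaces $s,m,v$ by $k^4s,k^3m,k^2v$. So all the parameters can be made integers.

**Converse.** For $\mathcal F$ and $\mathcal L$ we have $D=-sP^2$. For $\mathcal G$ we have $D=-tP^2$ with $t\mid P$. For the three families of Case 3, the relations $\Phi\mid S$ and $\Phi(0)=1$ give $\Phi\mid P$ by (2). So in all cases every root of $D$ is a root of $P$. Also $D\neq 0$ and $\deg D<3\deg P$, so $j$ is non-constant. ∎

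## 3. Proof of Theorem B

Write $g=A(x)t^2+B(x)t+C(x)$. Call $\rho\in\overline{\mathbb Q}$ *split* if $w\,g(\rho,t)$ is a non-zero square in $\mathbb Q(\rho)[t]$. Equivalently, $\rho$ is a root of $B^2-4AC$, and the leading coefficient of $w\,g(\rho,t)$ is a non-zero square in $\mathbb Q(\rho)$. That coefficient is $wA(\rho)$, or $wC(\rho)$ when $A(\rho)=0$.

**Lemma 2.** *If $B^2-4AC\ne0$, the elliptic curve $E: wy^2=g$ satisfies*
$$\operatorname{rank}E(\mathbb Q(t))=\#\{\text{Galois orbits of split }\rho\}-[wA].$$

*Proof.* Let $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and let $X$ be the affine surface $wy^2=g(x,t)$ over $\overline{\mathbb Q}$. It is normal, because $g$ is square-free.

Let $z$ be either of the coordinates $t,x$, and let $U$ be the generic fibre of $z:X\to\mathbb A^1$. For $\rho\in\overline{\mathbb Q}$, let $M_\rho$ be the free abelian group on the components of the fibre $z=\rho$, modulo $\operatorname{div}(z-\rho)$. Restricting Weil divisors to $U$ gives the $\Gamma$-equivariant exact sequence
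$$\mathcal O(U)^\times/\overline{\mathbb Q}(z)^\times\xrightarrow{\ \operatorname{div}\ }\bigoplus_\rho M_\rho\longrightarrow\operatorname{Cl}X\longrightarrow\operatorname{Cl}U\longrightarrow0. \tag{3}$$

*First take $z=t$.* Every fibre is a reduced irreducible Weierstrass cubic, so every $M_\rho$ vanishes. Since $U=E\smallsetminus\{O\}$, we get
$$\operatorname{Cl}X\cong\operatorname{Cl}U\cong E(\overline{\mathbb Q}(t)).$$
So the rank we want is $\dim(\operatorname{Cl}X\otimes\mathbb Q)^\Gamma$. Also, a unit on $X$ has no zero or pole on $E\smallsetminus\{O\}$. It therefore lies in $\overline{\mathbb Q}(t)$, and so is constant.

*Now take $z=x$.* The first map in (3) is injective, because the units on $X$ are constant. The curve $U$ is a smooth projective conic over $\overline{\mathbb Q}(x)$ with its points at infinity, given by $wy^2=At^2$, removed. Divisors of degree zero on a conic are principal. So $\operatorname{Cl}U$ is finite, and the first term of (3) is the group of degree-zero divisors supported at infinity.

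That group is zero unless $A$ is a non-zero square in $\overline{\mathbb Q}[x]$. In that case it is generated by the difference of the two points $y/t=\pm\sqrt{A/w}$. Either way, its $\Gamma$-invariants have rank $[wA]$.

The fibre $wy^2=g(\rho,t)$ has two components if $g(\rho,t)$ is a non-zero square in $\overline{\mathbb Q}[t]$. Then $M_\rho\cong\mathbb Z$, and exchanging the components acts by $-1$. Otherwise the fibre has one component and $M_\rho$ is finite. Hence the orbit of $\rho$ contributes one invariant dimension to $\bigoplus M_\rho\otimes\mathbb Q$ if there are two components, each defined over $\mathbb Q(\rho)$, and none otherwise. This condition says exactly that $\rho$ is split.

Now tensor (3) with $\mathbb Q$ and take $\Gamma$-invariants. This preserves exactness, since we can average over the finite $\Gamma$-orbits. The formula follows. ∎

We apply Lemma 2 to each family. Recall that $c\in\mathbb Q^\times$ is a square in a cubic field only if $[c]=1$. It is a square in a quadratic field $\mathbb Q(\sqrt n)$ exactly when $[c]+[cn]=1$.

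**The family $\mathcal F_s$.** Here $A=0$ and $B=3x^2+s$. At a root $\rho$ of $B$ we have $C(\rho)=-8\rho^3$. So $\rho$ is split exactly when $-2\rho$ is a square in $\mathbb Q(\rho)$.

If $\rho\in\mathbb Q$, at most one of $\pm\rho$ is split. One of them is split exactly when $\rho=\pm2k^2$, that is, $s=-12k^4$.

If $\rho\notin\mathbb Q$, the equation $-2\rho=(k+l\rho)^2$ with $k,l\in\mathbb Q$ means $kl=-1$ and $\rho^2=-k^4$. It is soluble exactly when $s=3k^4$. So the rank is $\delta(s)$.

**The family $\mathcal G_w$.** Here $A=1$ and $B^2-4AC=x^2(9x^2+14x+9)$. The quadratic factor defines $\mathbb Q(\sqrt{-2})$. The rank is $[w]+([w]+[-2w])-[w]$.

**The family $\mathcal H_w$.** Here $A=8x^2$ and
$$B^2-4AC=-(x+1)^2(32x^3-17x^2+14x-1).$$
The cubic has no root modulo 3, so it is irreducible. The rank is $[2w]+[2w]-[2w]$.

**The family $\mathcal I_w$.** Here $A=x^2-6x+10$, so $[wA]=0$, and
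$$B^2-4AC=-(4x-9)(x^2-8x+18)^2.$$
We have $A(9/4)=(5/4)^2$. At $\rho=4\pm\sqrt{-2}$, the number $wA(\rho)=\pm2w\sqrt{-2}$ has norm $8w^2$, so it is not a square. The rank is $[w]$.

**The family $\mathcal J_{m,w}$.** Here $A=3x^2$ and $B^2-4AC=-3x^2(4x^3+m^2)$. Since $C(0)=m^2$, the root $0$ contributes $[w]$.

If $m/2$ is not a cube, the cubic is irreducible and contributes $[3w]$. Otherwise it has one rational root and two roots generating $\mathbb Q(\sqrt{-3})$, and it contributes $[3w]+([3w]+[-w])$. Subtracting $[wA]=[3w]$ gives the stated rank.

In each of these five formulas at most one term is non-zero, so the rank is at most 1.

**The family $\mathcal L_{w,s,v}$.** Here $A=3x^2+s$, $B=0$ and $C=x^3+3vx^2+3sx+sv$, so $[wA]=0$. At a root $\rho$ of $A$ we again have $C(\rho)=-8\rho^3\ne0$. Such a root is split exactly when $-2w\rho$ is a square in $\mathbb Q(\rho)$. Since $w\rho$ is a root of $3x^2+sw^2$, these roots contribute $\delta(sw^2)$. The roots of $C$ contribute $N$.

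To see that $N\le2$, suppose that $C$ has three distinct rational roots. Its discriminant $-108s(v^2-s)^2$ is then positive, so $s<0$. Thus $A$ has real roots $\pm\rho$ with $\rho>0$, and $C(-\rho)>0>C(\rho)$. So $C$ has a root in $(-\rho,\rho)$, where $A<0$, and a root in $(\rho,\infty)$, where $A>0$. These two cannot both be split. Hence the rank is at most 3.

If $v=0$, then $C=x(x^2+3s)$ and $N=[sw]+[-2sw]+[6w]$. The choices
$$(w,s)=(1,-3),\ (-3,-3),\ (6,-3),\ (6,-27)$$
then give the ranks $0,1,2,3$. ∎

*Remark.* In [BDD] the last rank is expressed through the polynomial $R(x)=\prod_{C(\rho)=0}(x^2-wA(\rho))$. To recover that form, suppose $v\ne0$ and $s\ne v^2$. The roots of $C$ are distinct. So are the values $A(\rho)$, because $C(x)+C(-x)=2vA(x)$ prevents $\rho$ and $-\rho$ from both being roots. Hence $\mathbb Q(A(\rho))=\mathbb Q(\rho)$. Each irreducible factor of $C$ therefore gives two irreducible factors of $R$ if its roots are split, and one otherwise. So
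$$N=\#\{\text{irreducible factors of }R\}-\#\{\text{irreducible factors of }C\}.$$
The case $v=0$ was computed above. If $s=v^2$, then $C=(x+v)^3$ and $N=[w]$.

## 4. Proof of Theorem C

The root number of $E/\mathbb Q$ is $-\prod_\ell W_\ell$, where $\ell$ runs over the primes. We use only the following standard local values [R, Propositions 2 and 3]; see also [CKD, §2.2].

1. $W_\ell=1$ for good or non-split multiplicative reduction, and $W_\ell=-1$ for split multiplicative reduction.
2. For $\ell\ge5$ and additive, potentially multiplicative reduction, $W_\ell=\left(\frac{-1}\ell\right)$.
3. For $\ell\ge5$ and $v_\ell(j)\ge0$, put $e=12/\gcd(12,v_\ell(\Delta))$. Then $W_\ell=1$ if $e=1$, $W_\ell=\left(\frac{-1}\ell\right)$ if $e\in\{2,6\}$, and $W_\ell=\left(\frac{-3}\ell\right)$ if $e=3$.

Fix a prime $p\ge5$ and put $a=16p$. For $d\neq0$, let $\eta(d)=-1$ if $d$ is a square in $\mathbb Q_p$, and $\eta(d)=1$ otherwise.

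**Lemma 3.** *For integers $T\equiv1\pmod{12p}$ and $d\equiv1\pmod{12}$, the curve*
$$E_{T,d}:\ y^2=x^3+dTx^2-d^2a(T+3a)x+d^3a^3$$
*has root number $-\operatorname{sgn}(d)\,\eta(d)$.*

*Proof.* Put $f=T^2+3aT+9a^2$. Then $f>0$, $f\equiv1\pmod{12p}$, and
$$\Delta=2^{12}p^2d^6f^2,\qquad j=f/p^2 .$$
The substitution $x=4X$, $y=8Y+4X$ gives the integral model
$$Y^2+XY=X^3+\tfrac{dT-1}4X^2-pd^2(T+3a)X+64p^3d^3 .$$
Its discriminant $p^2d^6f^2$ is prime to 6, so $W_2=W_3=1$.

Let $\ell\nmid6p$, so that $v_\ell(j)\ge0$. If $v_\ell(df)$ is odd, then $e\in\{2,6\}$. If it is even, then $e\in\{1,3\}$. The case $e=3$ requires $\ell\mid f$, and then the identity $4f=(2T+3a)^2+27a^2$ shows that $\left(\frac{-3}\ell\right)=1$. So in all cases
$$W_\ell=\left(\tfrac{-1}\ell\right)^{v_\ell(df)}.$$

Modulo $p$, the curve $E_{T,1}$ is $y^2=x^3+x^2$, so it has split multiplicative reduction. Its twist $E_{T,d}$ is additive if $v_p(d)$ is odd. Otherwise the twist is multiplicative, and it is split exactly when $d$ is a square in $\mathbb Q_p$. Hence
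$$W_p=\eta(d)\left(\tfrac{-1}p\right)^{v_p(df)}.$$

Finally, $\prod_{\ell\ge5}\left(\frac{-1}\ell\right)^{v_\ell(df)}\equiv|df|\equiv\operatorname{sgn}(d)\pmod4$. Multiplying the local factors proves the lemma. ∎

Now let $r\in\mathbb Q\cap[-1,1]$ have denominator $k$. By Dirichlet's theorem, choose a prime $p>11$ with $p\equiv-1\pmod{12k}$. Define $m$ and $c$ as follows.

- If $r\ne0$, put $m=(p+1)(1-|r|)$. This is an even integer with $0\le m<p$. If $r=0$, put $m=1$.
- Put $c=-1$ if $r\ge0$, and $c=11$ if $r<0$.

Set
$$d(t)=cp\prod_{i=1}^mL_i(t),\qquad L_i(t)=12(t+i)+1 .$$
Then $d(t)\equiv1\pmod{12}$ for every integer $t$.

Since $j=f/p^2$, the family $E_{1+12pt,\,d(t)}$ is non-isotrivial and the family $E_{1,\,d(t)}$ is isotrivial. By Lemma 3, both have
$$\varepsilon(t)=-\operatorname{sgn}(d(t))\,\eta(d(t))\qquad(t\in\mathbb Z).$$

It remains to find how often $d(t)$ is a square in $\mathbb Q_p$. At most one $L_i(t)$ is divisible by $p$. For $d(t)$ to be a square, some $L_i(t)$ must have odd valuation $n$.

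For fixed $i$ and odd $n$, the condition $v_p(L_i(t))=n$ defines $p-1$ classes modulo $p^{n+1}$. On these classes the other factors are constant modulo $p$, while $L_i(t)/p^n$ takes each non-zero residue once. So exactly half of the classes give squares. The integers with some $v_p(L_i(t))>n$ have density $m/p^{n+1}$, which tends to $0$, so we may sum over $n$. Thus $d(t)$ is a $p$-adic square with density
$$m\sum_{n\text{ odd}}\frac{p-1}{2p^{n+1}}=\frac m{2(p+1)} .$$
Consequently $\eta(d(t))$ has mean $1-\frac m{p+1}$, over the positive and the negative integers alike.

If $r\ne0$, this mean is $|r|$. Since $m$ is even, $-\operatorname{sgn}d(t)=\operatorname{sgn}r$ for all large $|t|$. So the average root number is $r$.

If $r=0$, then $d(t)$ has opposite signs as $t\to\pm\infty$. The two halves cancel, and the average is $0$. ∎

For $r=\pm1$ the isotrivial family above is constant. To obtain a non-constant one, multiply $d(t)$ by $1+12pt^2$. By Lemma 3 this changes no root number.
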